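# A short proof that the crown solutions of the Yamabe equation are nondegenerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Wei proved that the sign-changing crown solutions of the Yamabe equation are nondegenerate, assuming an inequality for an explicit Fourier series. We give a short proof in every dimension $n\ge4$, including a proof of the inequality. We count the small eigenvalues of the linearized operator, and show that all but $3n$ of them are nonzero by testing with modulated Jacobi fields of the exact solution. Only the leading-order shape of the solution is used.

## 1. Introduction

Let $n\ge4$, $a=\frac{n-2}2$, $p=\frac{n+2}{n-2}$ and $\gamma=\frac{n(n-2)}4$. The equation
$$-\Delta Q=\gamma|Q|^{p-1}Q\quad\text{in }\mathbb R^n\tag{1}$$
has the positive solutions $Y_{\mu,\zeta}(y)=\big(2\mu/(\mu^2+|y-\zeta|^2)\big)^a$. For an integer $k$, a number $\mu=\mu_k\in(0,1)$ and $j\in\mathbb Z/k\mathbb Z$, put
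$$\theta_j=2\pi j/k,\qquad Y=Y_{1,0},\qquad Y_j=Y_{\mu,\ \sqrt{1-\mu^2}\,(\cos\theta_j,\sin\theta_j,0)}.$$

For all large $k$, del Pino, Musso, Pacard and Pistoia [3] constructed a solution $Q=Q_k$ of (1), the *crown solution*, with the following properties as $k\to\infty$.

* **(C1)** $Q$ is invariant under rotation by $2\pi/k$ in the $(y_1,y_2)$-plane, under the reflections in $y_3,\dots,y_n$, and under the Kelvin transform.
* **(C2)** $|Q-Y+\sum_jY_j|\le o(1)\,(Y+\sum_jY_j)$ uniformly on $\mathbb R^n$.
* **(C3)** $\sum_{j\ne0}q_j\to1$, where $q_j=\big(\mu/(1-\cos\theta_j)\big)^a$.

The construction is summarized in [8, §§1–2]. It gives more than (C2): the remainder is $\psi+\sum\phi_j$, with $|\psi|\le Ck^{-\sigma}Y$ and $|\phi_j|\le Ck^{-1-\sigma}Y_j$ for some $\sigma>0$. We use only (C1)–(C3).

**Theorem.** *Let $n\ge4$, and let $Q=Q_k$ be solutions of (1) satisfying (C1)–(C3). Put $\Lambda Q=aQ+y\cdot\nabla Q$. For all large $k$, the $3n$ functions*
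$$\begin{gathered}\Lambda Q,\qquad \partial_lQ\ \ (1\le l\le n),\qquad |y|^2\partial_iQ-2y_i\Lambda Q\ \ (i=1,2),\\ (y_i\partial_l-y_l\partial_i)Q\ \ (i=1,2,\ \ i<l\le n)\end{gathered}\tag{2}$$
*form a basis of the bounded solutions of $\Delta\varphi+p\gamma|Q|^{p-1}\varphi=0$. They also form a basis of the solutions in $\mathcal D^{1,2}(\mathbb R^n)$. In particular, $Q$ is nondegenerate in the sense of Duyckaerts, Kenig and Merle [4].*

### Previous results

Musso and Wei [8, Theorem 1.1] proved this theorem under the hypothesis
$$g''<\frac{n-2}{n-1}\,\frac{(g')^2}{g}\quad\text{on }(0,\pi),\qquad g(t)=\sum_{j\ge1}\frac{1-\cos jt}{j^n}.\tag{3}$$
They verified (3) for $n=4$ and checked it numerically for $n\le48$. Their proof projects onto the kernels of the individual bubbles. It then expands the entries of seven circulant interaction matrices, using the equations satisfied by the remainder. The journal version also treats $n=3$, which we do not consider.

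Medina, Musso and Wei [7] proved nondegeneracy for another multi-bubble family, and Neves and Pistoia [9] for certain isoparametric solutions. Liu and Sun [6] recently proved it for the more complicated double crowns in all dimensions $n\ge4$. They note that their method could also give a proof for the crown. It follows the reduction of [8], with a pointwise bound for the projected Green function (proved by blow-up), estimates for the resulting correction terms, and expansions of the interaction matrix.

### What is new

The contribution is the proof. It uses no projected linear problem, no blow-up argument and no expansion of the remainder. It also establishes (3) for every $n\ge4$. We claim no priority for removing (3), since the theorem of [6] has no such hypothesis.

The proof is a dimension count.

1. The linearized operator has at most $(n+1)(k+1)$ small eigenvalues (§3).
2. At least $(2k-1)+(n-1)(k-2)$ of them are nonzero (§§4–6).
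3. The difference of these two numbers is $3n$.

The main difficulty is in step 2. Slowly varying translations of the bubbles have eigenvalues that are smaller, by a factor $k^{-2}$, than the matrix entries that produce them. We avoid this cancellation by multiplying exact Jacobi fields by slowly varying functions. The small factor then appears in an exact identity, (13), and a leading-order approximation suffices at all frequencies.

The cyclic Fourier decomposition and the function $g$ come from [8]. We also use the classical Birman–Schwinger operator, IMS localization [2], and the spectral gap of one bubble as in [1]. Identity (13) is an analogue of the nonlocal ground-state representation in [5].

## 2. The problem on the sphere

Throughout, $k$ is large. All constants and $o(1)$ terms are uniform in the points, indices and frequencies involved. We represent indices by $-k/2<j\le k/2$.

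Identify $\mathbb R^n\cup\{\infty\}$ with the unit sphere $S\subset\mathbb R^{n+1}$ by $x=(2y,|y|^2-1)/(1+|y|^2)$. Put
$$u=Q/Y,\qquad U_j=Y_j/Y,\qquad \xi_j=(\cos\theta_j,\sin\theta_j,0)\in S,$$
$$P=-\Delta_S+\gamma,\qquad \rho=\gamma|u|^{p-1}u,\qquad \tau=\gamma-\rho,\qquad V=p\gamma|u|^{p-1},\qquad L=P-V.$$
Then $Pu=\rho$ and $PU_j=\gamma U_j^p$. Explicitly,
$$U_j=\Big(\frac{\mu}{1-\sqrt{1-\mu^2}\,x\cdot\xi_j}\Big)^a=(1+O(\mu^2))\Big(\frac{2\mu}{\mu^2+|x-\xi_j|^2}\Big)^a .$$

By (C1), $u$ is even in $x_3,\dots,x_{n+1}$ and invariant under the rotation $R$ by $2\pi/k$ in the $(x_1,x_2)$-plane. Elliptic regularity gives $u\in C^3(S)$. Multiplication by $Y$ identifies $\ker L\subset H^1(S)$ with the Euclidean kernel in $\mathcal D^{1,2}$.

The Green function of $P$ is
$$G(x,x')=c_n(1-x\cdot x')^{-a}=2^ac_n|x-x'|^{2-n},\qquad c_n^{-1}=\gamma\int_{\mathbb R^n}Y^p.$$
We use the same letter for a kernel and its integral operator. Put $M=\mu^a/c_n$. Condition (C3) shows that $\mu k^2$ has a positive limit. Hence, for some $b>0$,
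$$M\asymp k^{2-n},\qquad MG(\xi_0,\xi_j)=q_j\le C|j|^{2-n},\qquad q_j\to b|j|^{2-n}\ \text{ for fixed }j\ne0.\tag{4}$$

**Elementary bounds.** Define balls and their cores by
$$B_j=\{|x-\xi_j|<k^{-1}\},\qquad\Omega_j=\{|x-\xi_j|<k^{-3/2}\},\qquad B=\bigcup B_j,\qquad\Omega=\bigcup\Omega_j.$$
The balls $3B_j$ of triple radius are disjoint. Let $\chi_j=\chi(k|x-\xi_j|)$, where $0\le\chi\le1$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Put
$$d=\min_j|x-\xi_j|,\qquad r=|(x_3,\dots,x_{n+1})|\le d,\qquad h_j=(1+k|x-\xi_j|)^{2-n},\qquad h=\sum_jh_j.$$

If $\xi_j$ is nearest to $x$, then $|x-\xi_{j+l}|\ge c(d+|l|/k)$. Summing over $l$ gives
$$h\le C(1+kd)^{3-n}.\tag{5}$$
We have $U_j\ge ch_j$ everywhere and $U_j\le Ch_j$ outside $B_j$. So (C2) gives
$$\begin{aligned}&u=-(1+o(1))U_j+O(1),\quad |u|\le CU_j&&\text{on }3B_j,\\ &|u-1|\le Ch+o(1)&&\text{outside }B.\end{aligned}\tag{6}$$
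By scaling,
$$\gamma\int U_j^p=(1+o(1))M,\qquad\int_{S\setminus\Omega_j}U_j^p\le C\mu^{a+2}k^3\le CM/k.\tag{7}$$
On $\Omega_j$ we have $U_j\to\infty$, so both $-\rho$ and $\tau$ equal $(1+o(1))\gamma U_j^p$ there. Consequently, if $F=O(1)$ vanishes outside $2B_j$ and $F=\lambda+o(1)$ on $\Omega_j$, then
$$\int\rho F=-(\lambda+o(1))M.\tag{8}$$

**Jacobi fields.** For a conformal vector field $X$ on $S$, put $D_X=X+\frac an\operatorname{div}X$. Then
$$L(D_Xu)=0,\qquad\int V\phi\,D_Xu=-\int\rho\,D_X\phi\quad\text{for }\phi\in C^1(S).\tag{9}$$
The first identity is conformal invariance. The second follows by integration by parts from $VXu=X\rho$ and $Vu=p\rho$.

## 3. Counting the small eigenvalues

On the complex Hilbert space $\mathcal H=L^2(S,V\,dx)$, with norm $\|\cdot\|$, define
$$T\phi=G(V\phi),\qquad A=I-T.$$
For $\phi\in C^2$ we have $A\phi=GL\phi$, and $\ker A$ is identified with $\ker L$. The operator $T$ is compact and self-adjoint. Its nonzero eigenvalues are the min–max values of $\int V\phi^2/E(\phi)$ over real $\phi\in H^1(S)$, where $E(\phi)=\int(|\nabla\phi|^2+\gamma\phi^2)$.

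Let $\delta=2/(n+4)$, and let $\Pi$ be the spectral projection of $A$ for $[-\delta,\delta]$.

**Lemma 1.** $\operatorname{rank}\Pi\le(n+1)(k+1)$.

*Proof.* We show that $T$ has at most $(n+2)(k+1)$ eigenvalues $\ge1-\delta$, and at least $k+1$ eigenvalues $>1+\delta$.

Put $V_*=p\gamma$ and $V_j=p\gamma U_j^{p-1}$. The first three eigenvalues of $P$ are $\gamma$, $p\gamma$ and $\frac{n+4}np\gamma$. The first two have multiplicities $1$ and $n+1$. So for $i=*$, and by conformal invariance for every $i=j$,
$$\int V_i\phi^2\le\frac n{n+4}E(\phi)\quad\text{on a subspace of codimension }n+2.\tag{10}$$

We have $d^aU_j\le C\min(1,\mu/d)^a$ on $B_j$, and $d^ah\le C/k$ on $S$. By (6), $d^a(u+U_j)=o(1)$ on $B_j$ and $d^a(u-1)=o(1)$ outside $\Omega$. Since $d^2V=p\gamma|d^au|^{p-1}$, it follows that
$$V=V_j+o(d^{-2})\ \text{ on }B_j,\qquad V=V_*+o(d^{-2})\ \text{ outside }\Omega.\tag{11}$$
Stereographic projection from $\xi_0$ and Hardy's inequality in $\mathbb R^{n-1}$ give
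$$\int\frac{\phi^2}{d^2}\le\int\frac{\phi^2}{r^2}\le\frac4{(n-3)^2}E(\phi).$$

Let $\beta=0$ on $\Omega$, let $\beta=\pi/2$ outside $B$, and let $\beta$ be affine in $\log d$ in between. Put $\eta_*=\sin\beta$ and $\eta_j=1_{B_j}\cos\beta$. Then $\sum\eta_i^2=1$ and $\sum|\nabla\eta_i|^2\le\pi^2(d\log k)^{-2}$. By (11) and Hardy's inequality,
$$\int V\phi^2=\sum_i\int V_i(\eta_i\phi)^2+o(1)E(\phi),$$
$$\sum_iE(\eta_i\phi)=E(\phi)+\sum_i\int|\nabla\eta_i|^2\phi^2=(1+o(1))E(\phi).$$
Require each $\eta_i\phi$ to lie in the corresponding subspace in (10). These are at most $(n+2)(k+1)$ linear conditions, and they imply $\int V\phi^2\le(1-2\delta+o(1))E(\phi)$. This proves the first claim.

For the second claim, let $\eta$ be one of the $k+1$ functions $\chi_j$ and $1-\chi(kd-1)$. Their supports do not overlap. Testing $Pu=\rho$ with $\eta^2u$ gives
$$E(\eta u)=\frac1p\int V(\eta u)^2+\int u^2|\nabla\eta|^2.$$
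By (6), the first integral on the right is at least $c>0$ and the second is $O(k^{3-n})$. So $T$ has $k+1$ eigenvalues $\ge p-o(1)>1+\delta$. ∎

## 4. The bubbles act as point charges

In this section we show that $\tau$ can be replaced by $M\sum_j\delta_{\xi_j}$ in the integrals we need.

**Lemma 2.** *We have $G|\tau|\le Ch$ outside $B$, and*
$$\int Vh^2+\int_{S\setminus\Omega}|\tau|h\le CM,\qquad\int|\tau|=o(1).$$

*Proof.* Put $W=\sum U_j$ and $v=u-1$. The kernel of $G^2$ is at most $CG$, and $W=G(\gamma\sum U_j^p)$. Hence $GW\le CW$.

We first show that $|v|\le CW$. We have
$$(-\Delta_S-n)v=N:=\gamma\big(|u|^{p-1}u-1-pv\big).$$
The kernel of $-\Delta_S-n$ consists of the linear functions, and $v$ is orthogonal to them by symmetry. On their orthogonal complement, this fixed operator has a Green function of size $O(|x-x'|^{2-n})$. Thus $|v|\le C\,G|N|$.

Fix $\varepsilon>0$. For small $v$ we have $N=O(v^2)$. By (5) and (6), there is therefore $\ell=\ell(\varepsilon)$ such that $|N|\le\varepsilon|v|$ where $kd\ge\ell$, for large $k$. Where $kd\le\ell$, we have $1+|u|\le C_\varepsilon U_j$ for the nearest $\xi_j$. So everywhere
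$$|N|\le\varepsilon|v|+C_\varepsilon\sum U_j^p.$$
The finite number $s=\max|v|/W$ thus satisfies $s\le C\varepsilon s+C_\varepsilon$. A small fixed $\varepsilon$ gives $s\le C$.

Since $\tau=-p\gamma v-N$ and $U_j\le C(h_j+U_j^p)$, we obtain
$$|\tau|\le C\Big(W+\sum U_j^p\Big)\le C\Big(h+\sum U_j^p\Big).\tag{12}$$
Hence $G|\tau|\le CW$, which is at most $Ch$ outside $B$.

As $n\ge4$, (5) gives $h^2\le C(kr)^{2-n}$. The function $r^{2-n}$ is integrable, because $\{r=0\}$ has codimension $n-1$. So $\int h^2\le CM$. Together with (7) and (12), this proves both integral bounds for $\tau$.

Finally, $V\le C$ outside $B$, and
$$\int_{B_j}V\le C\int_{B_j}\mu d^{-3}\le CM/k.$$
Since $h\le C$, we get $\int Vh^2\le CM$. ∎

Call a kernel $K(x,x')$ *admissible* if it has these three properties:

* $|K|\le CG$ on $S\times S$;
* $K=0$ on each $B_j\times B_j$;
* $|\nabla K|\le CkG$ on each $B_i\times B_j$ with $i\ne j$.

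**Lemma 3.** *If $K$ is admissible, then*

(a) $|K\tau|\le Ch$ *on* $S$;

(b) $K\tau(x)=M\sum_{j\ne i}K(\xi_i,\xi_j)+o(1)$ *for* $x\in\Omega_i$;

(c) $\int\tau\,K\tau=M^2\sum_i\sum_{j\ne i}K(\xi_i,\xi_j)+o(kM)$.

*Proof.* (a) Outside $B$ this follows from Lemma 2. On $B_i$ we have $|K\tau|\le C\,G(1_{S\setminus B_i}|\tau|)$. The right side is annihilated by $P$ in $B_i$ and is $O(1)$ on $\partial B_i$. By the maximum principle it is $O(1)$ in $B_i$, where $h\ge c$.

(b) For $x\in\Omega_i$ and all $x'$, we have $|K(x,x')|\le CM^{-1}h_i(x')$. By rotation symmetry and Lemma 2,
$$\int_{S\setminus\Omega}|\tau|h_i=\frac1k\int_{S\setminus\Omega}|\tau|h\le\frac{CM}k.$$
So $S\setminus\Omega$ contributes $O(1/k)$ to $K\tau(x)$.

On $\Omega_i\times\Omega_j$ with $j\ne i$, we have $K=K(\xi_i,\xi_j)+O(k^{-1/2})G(\xi_i,\xi_j)$. On $\Omega_j$ the function $\tau$ is positive and has integral $(1+o(1))M$. The errors therefore sum to $o(1)\sum q_j=o(1)$.

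(c) Use (b) on $\Omega$. By (a) and Lemma 2, the rest of the integral is $O(M)$. ∎

## 5. Localizing the Jacobi fields

### Translations

For a function $f$, write $[f](x,x')=f(x)-f(x')$. For a vector field $X$, let $X'$ denote its action in the variable $x'$.

**Lemma 4.** *Let $X$ be a fixed complex combination of infinitesimal rotations, and let $z=Xu$. Let $f,\tilde f$ be smooth and constant on each $B_j$, with $|\nabla f|+|\nabla\tilde f|\le C$. Then the kernels*
$$K_1=X'\big(G[f]\big),\qquad K_2=XX'\big(G[f][\tilde f]\big)$$
*are admissible, and*
$$A(fz)=K_1\tau,\qquad\int V\tilde fz\,A(fz)=\frac12\int\tau\,K_2\tau.\tag{13}$$

*Proof.* By (9), $z=G(Vz)$. Therefore
$$A(fz)(x)=\int G(x,x')\,[f](x,x')\,(Vz)(x')\,dx'.$$
Multiply by $V\tilde fz$, integrate, and symmetrize in $x$ and $x'$. This gives
$$\int V\tilde fz\,A(fz)=\frac12\iint G\,[f]\,[\tilde f]\,(Vz)(x)\,(Vz)(x')\,dx\,dx'.$$
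Now $Vz=-X\tau$ and $\operatorname{div}X=0$, so integration by parts gives (13). There are no terms on the diagonal, because each kernel being differentiated is $O(|x-x'|^{3-n})$.

We have $|\nabla^lG|\le CG|x-x'|^{-l}$ for $l\le3$, and $|[f]|+|[\tilde f]|\le C|x-x'|$. Also $XX'[f]=XX'[\tilde f]=0$. Hence $|K_1|+|K_2|\le CG$.

On $B_i\times B_j$ both brackets are constant, and they vanish if $i=j$. For $i\ne j$, the gradients of $K_1$ and $K_2$ there are $O(G/|x-x'|)=O(kG)$. ∎

### Dilations

The conformal field $X_j=(x\cdot\xi_j)x-\xi_j$ generates the dilations about $\xi_j$. Put
$$D_j=D_{X_j}=X_j+a\,x\cdot\xi_j,\qquad Z_j=\chi_jD_ju.$$

**Lemma 5.**

(a) $|AZ_j|\le Ch_j$.

(b) *If $PF=0$ in $B_j$, then* $\int VZ_jF=aMF(\xi_j)+o(M)\sup_{2B_j}|F|$.

(c) $AZ_j(\xi_0)=-(a+o(1))q_j$ *for $j\ne0$, and* $AZ_0(\xi_0)=o(1)$.

*Proof.* (a) Let $x\in2B_j$. On the ball of radius $d(x)/2$ about $x$ we have $|u|\le CU_j(x)$ and $d(x)^2V\le C$. Rescaled interior estimates for $Pu=\rho$ give
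$$d|\nabla u|+d^2|\nabla^2u|\le CU_j\quad\text{on }2B_j.$$
Since $|X_j|\le d$ there and $LD_ju=0$, we obtain
$$V|Z_j|\le CU_j^p,\qquad|LZ_j|\le Ck^2\,1_{2B_j\setminus B_j}.$$
Applying $G$ to the second bound proves (a).

(b) By (9) and (8),
$$\int VZ_j=-\int\rho\,D_j\chi_j=(a+o(1))M.$$
The interior gradient estimate gives $|F-F(\xi_j)|\le Ck^{-1/2}\sup_{B_j}|F|$ on $\Omega_j$. Now use $V|Z_j|\le CU_j^p$ and (7).

(c) Put $G_0=G(\xi_0,\cdot)$. For $j\ne0$ we have $AZ_j(\xi_0)=-\int VZ_jG_0$, and (b) applies.

For $j=0$, direct differentiation gives $D_0G_0=-aG_0$. Using $D_0u=G(VD_0u)$ and (9), we find
$$AZ_0(\xi_0)=\int V(1-\chi_0)G_0\,D_0u=\int\omega\,G_0\,(\gamma-\tau),\qquad\omega=a(1-\chi_0)+X_0\chi_0.$$
The function $\omega$ is bounded, vanishes on $B_0$, and equals $a$ outside $2B_0$. Since $\gamma\int G_0=1$, the term with $\gamma$ is $a+o(1)$.

The kernel $1_{B_0}(x)\,G(x,x')\,\omega(x')$ is admissible, so Lemma 3(b) gives $\int\omega G_0\tau=a\sum q_j+o(1)$. By (C3), the difference of the two terms is $o(1)$. ∎

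## 6. The kernel has dimension at most $3n$

We first prove (3), including the endpoints. As we recall it, the journal version of [8] uses the same monotonicity idea for $n=3$. Below, $g'(t)/t$ and $g(t)/t^2$ are extended continuously to $t=0$.

**Lemma 6.** *For all $t\in[-\pi,\pi]$,*
$$(n-1)\,g''(t)\,\frac{g(t)}{t^2}<(n-2)\Big(\frac{g'(t)}t\Big)^2.$$

*Proof.* Summing the Poisson kernel gives
$$g''(t)=\sum_{j\ge1}\frac{\cos jt}{j^{n-2}}=\frac1{2(n-3)!}\int_0^\infty s^{n-3}\Big(\frac{\sinh s}{\cosh s-\cos t}-1\Big)ds.$$
So $g''$ is strictly decreasing on $[0,\pi]$. Since $g'(0)=g'(\pi)=0$, it follows that $g'>0$ on $(0,\pi)$. Hence, for $0<t\le\pi$,
$$g'(t)^2=2\int_0^tg'g''>2g(t)g''(t).$$
This suffices, because $\frac{n-1}2<n-2$ and $g$ is even. At $t=0$ the claim reads $\frac{n-1}2g''(0)^2<(n-2)g''(0)^2$, which holds as well. ∎

**Trial functions.** Put
$$w=x_1+ix_2,\qquad\tilde w=w+\sum_j\chi_j\,(e^{i\theta_j}-w).$$
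Then $|\tilde w|\le1$ and $|\nabla\tilde w|\le C$. For $m\ge1$, let $f_m=\tilde w^m/(im)$ and $f_{-m}=\overline{f_m}$. For every $m\ne0$,
$$|\nabla f_m|\le C,\qquad f_m=e^{im\theta_j}/(im)\ \text{ on }B_j.$$
We use the rotation fields
$$J=x_1\partial_2-x_2\partial_1,\qquad J_\alpha=w\,\partial_\alpha-x_\alpha(\partial_1+i\partial_2)\quad(3\le\alpha\le n+1).$$
Define
$$\Phi_m=\sum_je^{im\theta_j}Z_j,\qquad\Psi_m=f_m\,Ju\ \ (m\ne0),\qquad\Theta^\alpha_m=f_{m-1}\,J_\alpha u\ \ (m\ne\pm1).$$
These functions respectively dilate the bubbles, move them along the circle, and move them off it.

Each has *frequency $m$*, meaning that $\phi\circ R=e^{2\pi im/k}\phi$. They are even in $x_3,\dots,x_{n+1}$, except that $\Theta_m^\alpha$ is odd in $x_\alpha$.

Consider the symmetric bilinear form
$$\mathcal B(\phi,\psi)=\frac1{kM}\int V\psi\,A\phi.$$
By Lemmas 3(a), 4 and 5(a), every trial function satisfies $|A\phi|\le Ch$. So $\|A\phi\|^2\le CM$ by Lemma 2. For any two trial functions, the spectral theorem now gives
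$$|\mathcal B(\phi,\psi)-\mathcal B(\Pi\phi,\psi)|\le\frac{\|A\phi\|\,\|A\psi\|}{\delta kM}\le\frac Ck.\tag{14}$$

**Evaluating the form.** Let $\phi$ be $\Phi_m$ or $\Psi_m$. Then $PA\phi=L\phi=0$ in $B_0$. By rotation symmetry and Lemma 5(b),
$$\mathcal B(\phi,\Phi_{-m})=\frac1M\int VZ_0\,A\phi=a\,A\phi(\xi_0)+o(1).\tag{15}$$

At $(x,x')=(\xi_0,\xi_j)$, with $\theta=\theta_j$, differentiating $G=c_n(1-x\cdot x')^{-a}$ gives
$$\frac{J'G}G=-a\cot\frac\theta2,\qquad\frac{JJ'G}G=-a\,\frac{a+1+a\cos\theta}{1-\cos\theta},\qquad\frac{J_\alpha J_\alpha'G}G=\frac{a\,e^{i\theta}}{1-\cos\theta}.$$
At the same pair of points,
$$[f_m]=\frac{1-e^{im\theta}}{im},\qquad e^{i\theta}\,[f_{m-1}]\,[f_{-m-1}]=\frac{2(\cos\theta-\cos m\theta)}{m^2-1}.$$

Take any sequence of pairs $(k,m)$ with $k\to\infty$ and $2\pi m/k\to t\in[-\pi,\pi]$. Whenever the trial functions are defined, we obtain the following, with sums over $j\ne0$:
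$$\begin{aligned}
\mathcal B(\Phi_m,\Phi_{-m})&=-a^2\sum q_j\cos m\theta_j+o(1)&&\to\ -2ba^2\,g''(t),\\
\mathcal B(\Psi_m,\Phi_{-m})&=a^2\sum q_j\cot\frac{\theta_j}2\,\frac{\sin m\theta_j}m+o(1)&&\to\ 4ba^2\,\frac{g'(t)}t,\\
\mathcal B(\Psi_m,\Psi_{-m})&=-a\sum q_j\frac{(a+1+a\cos\theta_j)(1-\cos m\theta_j)}{m^2(1-\cos\theta_j)}+o(1)&&\to\ -4ba(n-1)\,\frac{g(t)}{t^2},\\
\mathcal B(\Theta^\alpha_m,\Theta^\alpha_{-m})&=a\sum q_j\frac{\cos\theta_j-\cos m\theta_j}{(m^2-1)(1-\cos\theta_j)}+o(1)&&\to\ 4ba\,\frac{g(t)}{t^2}.
\end{aligned}$$
The first equality follows from (15) and Lemma 5(c). The second follows from (15), (13) and Lemma 3(b), since the terms odd in $j$ cancel. The last two follow from (13) and Lemma 3(c), since $K_2(\xi_i,\xi_j)$ depends only on $j-i$ in these cases.

To justify the limits, write $\operatorname{sinc}s=(\sin s)/s$. Then
$$\cot\frac\theta2\,\frac{\sin m\theta}m=\frac{2\cos\frac\theta2\,\operatorname{sinc}m\theta}{\operatorname{sinc}\frac\theta2},\qquad\frac{\cos l\theta-\cos m\theta}{(m^2-l^2)(1-\cos\theta)}=\frac{\operatorname{sinc}\frac{(m+l)\theta}2\,\operatorname{sinc}\frac{(m-l)\theta}2}{\operatorname{sinc}^2\frac\theta2}$$
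for $l=0,1$. These expressions are bounded uniformly in $m$ and $|\theta|\le\pi$. For fixed $j$ we have $\theta_j\to0$ and $m\theta_j\to jt$. So (4) and dominated convergence give all four limits, also when $t=0$.

**The rank.** The matrix of $\mathcal B$ pairing $(\Phi_m,\Psi_m)$ with the complex conjugates $(\Phi_{-m},\Psi_{-m})$ is Hermitian. Its determinant tends to
$$8b^2a^3\Big[(n-1)\,g''(t)\,\frac{g(t)}{t^2}-(n-2)\Big(\frac{g'(t)}t\Big)^2\Big],$$
which is negative by Lemma 6. The limit of $\mathcal B(\Theta_m^\alpha,\Theta_{-m}^\alpha)$ is positive. By (14), these limits do not change if $\Pi$ is applied to the first argument.

Every sequence with $|m|\le k/2$ has a subsequence along which $2\pi m/k$ converges. Hence, for all large $k$ and all $-k/2<m\le k/2$:

* $A\Pi\Phi_m$ and $A\Pi\Psi_m$ are linearly independent if $m\ne0$;
* $A\Pi\Phi_0\ne0$, because $g''(0)\ne0$;
* $A\Pi\Theta^\alpha_m\ne0$ if $m\ne\pm1$, for each of the $n-1$ values of $\alpha$.

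The operator $A\Pi$ commutes with the symmetries of $u$. Functions with different frequencies or different parities are orthogonal in $\mathcal H$. Therefore
$$\operatorname{rank}A\Pi\ge(2k-1)+(n-1)(k-2).$$
With Lemma 1, this gives
$$\dim\ker L=\operatorname{rank}\Pi-\operatorname{rank}A\Pi\le3n.\tag{16}$$

## 7. End of the proof

**The functions (2) are linearly independent.** They have the form $Y\,D_Xu$, where $X$ runs through a basis of a $3n$-dimensional space $\mathfrak m$ of conformal fields. This space does not depend on $k$.

Suppose that $D_{X^{(k)}}u=0$ for infinitely many $k$, with unit vectors $X^{(k)}\in\mathfrak m$. Along a subsequence, $X^{(k)}\to X\in\mathfrak m\setminus\{0\}$. By (9),
$$\int\rho\,D_{X^{(k)}}\phi=0\quad\text{for all }\phi\in C^1(S).$$

First fix $\phi$. By Lemma 2, $\rho\to\gamma$ in $L^1$, so
$$0=\int D_X\phi=\Big(\frac an-1\Big)\int\phi\operatorname{div}X.$$
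Thus $\operatorname{div}X=0$, and $X$ is an infinitesimal rotation.

Next take $\phi=\chi_j\,e\cdot(x-\xi_j)$, where $e$ is a unit vector. By (8), $e\cdot X^{(k)}(\xi_j)=o(1)$ uniformly in $j$. So $X$ vanishes on the circle $\{r=0\}$, and it rotates only the variables $x_3,\dots,x_{n+1}$.

In the coordinates $y$, the field $X$ is therefore a combination of
$$y_i\partial_l-y_l\partial_i\quad\text{and}\quad(|y|^2-1)\partial_l-2y_l\,y\cdot\nabla,\qquad i,l\ge3.$$
Comparing quadratic and linear terms with (2) shows that no nonzero such combination lies in $\mathfrak m$. This is a contradiction.

By (9) and (16), the functions (2) form a basis of $Y\ker L$. This space is the kernel in $\mathcal D^{1,2}$, and its elements are bounded.

**Every bounded solution lies in $Y\ker L$.** Let $\varphi$ be a bounded solution. Put $\phi=\varphi/Y$, and let $\nu\in S$ be the point $y=\infty$. Then $L\phi=0$ away from $\nu$, and $\phi=O(|x-\nu|^{2-n})$.

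Let $\psi\in C^2(S)$ with $\psi(\nu)=0$. If $\eta_\varepsilon$ is a cutoff at scale $\varepsilon$ that equals $1$ near $\nu$, then
$$\int\phi\,L\psi=\int\phi\,L(\eta_\varepsilon\psi)=O(\varepsilon^2\cdot\varepsilon^{-1}).$$
So $\int\phi\,L\psi=0$.

For $X=(x\cdot\nu)x-\nu$, the Jacobi field $z=D_Xu$ satisfies $Lz=0$. Also $z(\nu)=au(\nu)\ne0$ by (6). Subtracting a multiple of $z$ from $\psi$ therefore removes the restriction $\psi(\nu)=0$.

Thus $L\phi=0$ on all of $S$ in the sense of distributions. Since $V$ is smooth near $\nu$, so is $\phi$. Hence $\phi\in\ker L$, and the theorem is proved. ∎
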